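\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\fas}{\operatorname{fas}}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\me}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title{A short proof of feedback-arc robustness\\ for triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lei, Wang and Wang proved that there are $n$-vertex triangle-free graphs whose random orientations are almost maximally far from acyclic on every set of at least $C\sqrt{n\log n}$ vertices. Their proof rests on the Guo--Warnke nibble. We give a self-contained proof in about two pages, using only the union bound, Chernoff's inequality and Cauchy--Schwarz. We use the Hefty--Horn--King--Pfender construction and replace the main technical step of its analysis by a short deterministic lemma. One further page gives the accompanying packing theorem.
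\end{abstract}

\section{Introduction}

For an oriented graph $D$, let $\fas(D)$ be the least number of arcs whose deletion makes $D$ acyclic. Let $\vec\alpha(D)$ be the largest size of an acyclic vertex set, and let $\vec\chi(D)$ be the least number of acyclic sets that partition $V(D)$. In any vertex ordering or in its reverse, at most half of the arcs point backwards, so $\fas(D)$ is at most half the number of arcs. Call an orientation $D$ of a graph $G$ \emph{$(\zeta,K)$-robust} if
\[
 \fas(D[U])>\left(\tfrac12-\zeta\right)e(G[U])
 \qquad\text{for every $U\subseteq V(G)$ with $|U|\ge K$.}
\]
We give a new proof of the main theorem of Lei, Wang and Wang.

\begin{theorem}[{\cite[Theorem 1.1]{LWW}}]\label{thm:main}
For every $\zeta\in(0,1/2)$ there are $C,c>0$ such that, for all large $n$, there are an $n$-vertex triangle-free graph $G$ and an integer $k_n\le C\sqrt{n\log n}$ with the following property. A uniformly random orientation $D$ of $G$ is $(\zeta,k_n)$-robust with probability at least $1-\exp[-c\sqrt n(\log n)^{3/2}]$. On this event:
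\begin{enumerate}
\item[(i)] $\vec\alpha(D)<k_n$;
\item[(ii)] $\vec\chi(D[W])\ge |W|/(k_n-1)$ for every $W\subseteq V(G)$;
\item[(iii)] every digraph $D'$ obtained from $D$ by fewer than $c\sqrt n(\log n)^{3/2}$ arc deletions and reversals has $\vec\alpha(D')<k_n$ and $\vec\chi(D')\ge n/(k_n-1)$.
\end{enumerate}
\end{theorem}

Together with the classical lower bound on the independence number of triangle-free graphs~\cite{AKS,Shearer}, this settled two conjectures of Aboulker, Havet, Pirot and Schabanel~\cite{AHPS}; see~\cite[Theorem 1.2]{LWW}.

The orientation is handled by a short union bound. The difficulty lies in the following undirected statement, which contains Kim's theorem~\cite{Kim} that $R(3,k)=\Omega(k^2/\log k)$.

\begin{theorem}\label{thm:dense}
For all large $n$ there is an $n$-vertex triangle-free graph in which every set $U$ of at least $10^5\sqrt{n\log n}$ vertices spans at least $\frac1{1200}|U|^2\sqrt{(\log n)/n}$ edges.
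\end{theorem}

\paragraph{Previous proofs.}
Up to the constants, Theorem~\ref{thm:dense} is due to Guo and Warnke~\cite{GW}. They prove a stronger, two-sided estimate in a forty-page paper by the semi-random (nibble) method, and \cite{LWW} uses that estimate as a black box.

For Kim's theorem itself there are now simpler proofs. Building on work of Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS}, Hefty, Horn, King and Pfender~\cite{HHKP} replaced the nibble by an overlay of two blown-up random graphs. The simplest analysis of this construction that we know is by Harris, Hefty, Horn, King and Pfender~\cite{HHHKP}. They state only a bound on the independence number, but their argument can be adapted to count edges, so we take it as the proof to improve on.

The main step of~\cite{HHHKP} bounds the number of \emph{closed} pairs in a set, that is, pairs with a common neighbour in one of the two blow-ups. After proving codegree estimates, they split the neighbourhoods into three size ranges. These are treated by inclusion--exclusion, by a union bound over dense subgraphs, and by McDiarmid's inequality, respectively.

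\paragraph{What is new.}
We replace that whole step by the deterministic Lemma~\ref{lem:closed}. We use blow-ups with parts of size $s\approx n^{1/6}$. Cauchy--Schwarz reduces the count of closed pairs among $k\approx\sqrt{n\log n}$ vertices to a count for only $k/s$ vertices of the graph being blown up. Sets that small have bounded average degree, which makes the count immediate. No codegree estimates or bounded-differences inequalities are needed. The same sparsity property also controls the overlay, so a single first-moment calculation (Lemma~\ref{lem:sparse}) supplies all the pseudorandomness we use. Section~\ref{sec:packing} shows that the method also proves the packing theorem of~\cite{LWW} without a nibble.

The overlay, the deletion rule, the use of the larger projection and the ordered exposure come from~\cite{HHKP,HHHKP}. Parts of polynomial size have been used for other Ramsey problems, for example in~\cite{ACM}. The union bound over orderings is the one in~\cite{LWW}. Our constants are much worse than those of~\cite{HHKP,HHHKP}, and we do not reprove the two-sided estimate of~\cite{GW}, which is not needed.

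\medskip
Logarithms are natural. The only result we quote is Chernoff's inequality: a binomial variable $X$ with mean $\mu$ satisfies $\Pp(X\le(1-\delta)\mu)\le \me^{-\delta^2\mu/2}$ for $0\le\delta\le1$.

\section{The triangle-free graph}\label{sec:graph}

Fix a positive integer $L$; for Theorems~\ref{thm:main} and~\ref{thm:dense} we take $L=200$. Let $n$ be large in terms of $L$, and put
\begin{gather*}
 m=\lceil n^{5/6}\rceil,\qquad p=\sqrt{\frac{\log n}{n}},\qquad q=3n^{-2/3},\\
 d=\lceil 3pm\rceil,\qquad s=\lceil 3qm\rceil,\qquad t=Ld,\qquad k=st.
\end{gather*}
Then
\begin{equation}\label{eq:par}
 27L\le \frac{k}{\sqrt{n\log n}}\le 28L,\qquad pk\ge 27L\log n,\qquad pt,\ qk=O(n^{-1/6}\log n).
\end{equation}
Call a graph \emph{$(\Delta,a)$-sparse} if its maximum degree is at most $\Delta$ and every set of at most $2a$ vertices spans fewer than $12a$ edges.

\begin{lemma}\label{lem:sparse}
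With probability $1-o(1/n)$, the random graph $G(m,p)$ is $(d,t)$-sparse and the random graph $G(m,q)$ is $(s,k)$-sparse.
\end{lemma}

\begin{proof}
Let $(\rho,\Delta,a)$ be $(p,d,t)$ or $(q,s,k)$. Since $2a\le m$, it suffices to consider sets of exactly $2a$ vertices. By the union bound and $\binom xy\le(\me x/y)^y$, the failure probability is at most
\[
 m\binom m\Delta\rho^{\Delta}+\binom m{2a}\binom{2a^2}{12a}\rho^{12a}
 \le m(\me/3)^{\Delta}+\bigl(m^2(\rho a)^{12}\bigr)^a .
\]
This is $o(1/n)$, because $\Delta,a\ge n^{1/6}$ and $m^2(\rho a)^{12}\le n^{-1/3+o(1)}$ by~\eqref{eq:par}.
\end{proof}

\paragraph{The vertices.}
The number of edges of $G(m,q)$ is binomial with mean $(3/2+o(1))n$. By Chernoff's inequality and Lemma~\ref{lem:sparse}, some $(s,k)$-sparse graph on $[m]$ has at least $n$ edges. Fix a set $V$ of $n$ of its edges. This will be our vertex set. Write each $v\in V$ as $(v_1,v_2)$ with $v_1<v_2$, and call $v_i$ the \emph{$i$-label} of $v$. Sparsity gives two properties.
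\begin{enumerate}
\item[(V1)] For each $i\in\{1,2\}$, at most $s$ elements of $V$ have any given $i$-label.
\item[(V2)] Among any $12k$ elements of $V$ there are $k$ with distinct $1$-labels or $k$ with distinct $2$-labels.
\end{enumerate}
Indeed, (V1) is the degree bound, and (V2) holds because any $12k$ edges have more than $2k$ endpoints.

\paragraph{The edges.}
Let $\Gamma_1,\Gamma_2$ be independent copies of $G(m,p)$ on $[m]$. Fix an ordering of the pairs of $[m]$. Delete the last edge of every triangle of $\Gamma_i$ to obtain a triangle-free graph $T_i$.

A pair $uv$ of distinct elements of $V$ is \emph{$i$-closed} if some $z\in[m]$ is adjacent in $\Gamma_i$ to both $u_i$ and $v_i$; here $u_i=v_i$ is allowed. It is \emph{closed} if it is $1$-closed or $2$-closed. Give $uv$ \emph{colour $i$} if
\[
 u_iv_i\in E(T_i)\quad\text{and}\quad uv\text{ is not $(3-i)$-closed}.
\]
Let $G$ be the graph on $V$ whose edges are the pairs that receive at least one colour.

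The graph $G$ is triangle-free. In a triangle $uvw$, two edges, say $wu$ and $wv$, would share a colour $i$. Then $w_i$ is adjacent in $T_i$ to both $u_i$ and $v_i$. So $uv$ cannot have colour $i$, as $T_i$ is triangle-free, and it cannot have colour $3-i$, as it is $i$-closed.

\medskip
The next lemma is the key step. Put $M=48s^2dt=48k^2/L$.

\begin{lemma}\label{lem:closed}
If $\Gamma_1$ and $\Gamma_2$ are $(d,t)$-sparse, then every $k$-set $S\subseteq V$ contains at most $M$ closed pairs.
\end{lemma}

\begin{proof}
Fix $i$. For a $t$-set $W\subseteq[m]$, let $\deg_W(z)$ be the number of neighbours of $z$ in $W$ in the graph $\Gamma_i$. Let $Z$ consist of $t$ vertices with the largest values of $\deg_W$. By sparsity,
\[
 \sum_{z\in Z}\deg_W(z)\le 2e(\Gamma_i[W\cup Z])\le 24t,
\]
so $\deg_W(z)\le24$ for every $z\notin Z$. As $\Gamma_i$ has maximum degree at most $d$, it follows that
\begin{equation}\label{eq:square}
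 \sum_{z}\deg_W(z)^2\le d\sum_{z\in Z}\deg_W(z)+24\sum_{z\notin Z}\deg_W(z)\le d\cdot24t+24\cdot dt=48dt .
\end{equation}

List the $st$ elements of $S$ in order of their $i$-labels and deal them cyclically into $s$ piles. By (V1), the $i$-labels within each pile are distinct, so the piles have label sets $W_1,\dots,W_s$ of size $t$. Exactly $\sum_b\deg_{W_b}(z)$ elements of $S$ have their $i$-label adjacent to $z$. By Cauchy--Schwarz and~\eqref{eq:square}, the number of $i$-closed pairs in $S$ is at most
\[
 \frac12\sum_z\Bigl(\sum_{b=1}^s\deg_{W_b}(z)\Bigr)^2
 \le\frac s2\sum_{b=1}^s\sum_z\deg_{W_b}(z)^2\le 24s^2dt=\frac M2 .\qedhere
\]
\end{proof}

We now count edges. We allow a host graph $H$ for use in Section~\ref{sec:packing}; for Theorems~\ref{thm:main} and~\ref{thm:dense} it is the complete graph.

\begin{proposition}\label{prop:dense}
Let $H$ be a fixed graph on $V$ in which every $k$-set spans at least $2M$ edges. With probability $1-o(1/n)$, uniformly in $H$, the graph $F=G\cap H$ satisfies
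\begin{equation}\label{eq:dense}
 e(F[U])\ge\frac{p|U|^2}{6L}\qquad\text{whenever } |U|\ge12k .
\end{equation}
\end{proposition}

\begin{proof}
Fix $i$ and a $k$-set $S$ with distinct $i$-labels. Reveal all of $\Gamma_{3-i}$, and then reveal $\Gamma_i$ one pair at a time in the fixed order. Call a step a \emph{trial} if it reveals $u_iv_i$ for an edge $uv$ of $H[S]$ that is not made closed by the edges revealed earlier. If the trial succeeds, meaning that $u_iv_i\in E(\Gamma_i)$, then $u_iv_i$ is not the last edge of a triangle and $uv$ is not $(3-i)$-closed. So each success gives a different edge of $F[S]$.

Whether a step is a trial depends only on earlier steps. We may therefore generate the outcomes of successive trials from one infinite sequence of independent coins of bias $p$. By Chernoff's inequality and~\eqref{eq:par}, the first $M$ coins give at least $pM/2$ successes, except with probability at most $\me^{-pM/8}\le n^{-2k}$.

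Distinct pairs in $S$ have distinct pairs of $i$-labels, so each edge of $H[S]$ that is not closed at the end has its own trial. If $\Gamma_1$ and $\Gamma_2$ turn out to be $(d,t)$-sparse, then by Lemma~\ref{lem:closed} there were at least $2M-M=M$ trials. Hence
\[
 \Pp\bigl(\Gamma_1,\Gamma_2\text{ are $(d,t)$-sparse and }e(F[S])<pM/2\bigr)\le n^{-2k}.
\]

There are at most $2n^k$ choices of $(i,S)$. By Lemma~\ref{lem:sparse} and (V2), with probability $1-o(1/n)$ every $12k$-set spans at least $pM/2=24pk^2/L$ edges of $F$. For $|U|\ge12k$, averaging over the $12k$-subsets of $U$ then gives
\[
 e(F[U])\ge\frac{24pk^2}{L}\cdot\frac{|U|(|U|-1)}{12k(12k-1)}\ge\frac{p|U|^2}{6L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Take $L=200$. Then $2M=0.48k^2\le\binom k2$, so Proposition~\ref{prop:dense} applies with $H$ complete. Thus some outcome of the triangle-free graph $G$ satisfies~\eqref{eq:dense}. Finally, $6L=1200$ and $12k\le10^5\sqrt{n\log n}$.
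\end{proof}

\section{The orientation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=200$ and fix a triangle-free graph $G$ satisfying~\eqref{eq:dense}, as above. Put $k_n=\lceil 3k/\zeta^2\rceil$, $C=100L/\zeta^2$ and $c=\frac12-\zeta$. Then $12k\le k_n\le C\sqrt{n\log n}$. By~\eqref{eq:par} and~\eqref{eq:dense},
\begin{equation}\label{eq:many}
 e(G[U])\ge 2\zeta^{-2}|U|\log n\qquad\text{whenever }|U|\ge k_n .
\end{equation}

Suppose that $|U|\ge k_n$ and $\fas(D[U])\le(\frac12-\zeta)e(G[U])$. Delete a minimum feedback arc set from $D[U]$ and take a topological ordering. In this ordering, at most $(\frac12-\zeta)e(G[U])$ arcs of $D[U]$ point backwards.

For a fixed ordered set $U$, the number of backward arcs has distribution $\operatorname{Bin}(e(G[U]),\frac12)$. By Chernoff's inequality and~\eqref{eq:many}, it is this small with probability at most $\exp(-\zeta^2e(G[U]))\le n^{-2|U|}$. There are at most $n^h$ ordered sets of size $h$, so
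\begin{equation}\label{eq:robust}
 \Pp\bigl(D\text{ is not $(\zeta,k_n)$-robust}\bigr)\le\sum_{h\ge k_n}n^{-h}\le 2n^{-k_n}\le\exp\bigl[-\sqrt n(\log n)^{3/2}\bigr].
\end{equation}

Now let $D$ be $(\zeta,k_n)$-robust, and suppose that some deletions and reversals make a $k_n$-set $U$ acyclic. The unedited arcs of $D[U]$ form an acyclic digraph. By~\eqref{eq:many}, the number of edits is therefore at least
\[
 \fas(D[U])>c\,e(G[U])\ge c\sqrt n(\log n)^{3/2}.
\]
This proves the bound on $\vec\alpha$ in (iii), and (i) is the case of no edits. The bounds on $\vec\chi$ in (ii) and (iii) follow because each acyclic set has at most $k_n-1$ vertices.
\end{proof}

\section{The packing theorem}\label{sec:packing}

The proof of Theorem~\ref{thm:main} is complete. We now show that independent copies of $G$ also give the packing theorem of~\cite{LWW}, which is an oriented version of the packing theorem of~\cite{GW}. As in those papers, we remove triangle-free graphs from the host one at a time.

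\begin{theorem}[{\cite[Theorem 1.4]{LWW}}]\label{thm:packing}
For all $\eps,\xi,C_0>0$ and $\zeta\in(0,1/2)$ there are $C,R,c>0$ such that the following holds for all large $n$. Put $\ell=\lceil C_0\sqrt{n\log n}\,\rceil$ and $r=\lceil R\sqrt{n/\log n}\,\rceil$. Let $H$ be an $n$-vertex graph with at least $\xi\ell^2$ edges between any two disjoint $\ell$-sets. Then $H$ has edge-disjoint spanning triangle-free subgraphs $G_0,\dots,G_{r-1}$ that cover at least $(1-\eps)e(H)$ edges and have the following property. For some integer $k_n\le C\sqrt{n\log n}$, independent uniformly random orientations of $G_0,\dots,G_{r-1}$ are all $(\zeta,k_n)$-robust, and satisfy (ii) of Theorem~\ref{thm:main}, with probability at least $1-\exp[-c\sqrt n(\log n)^{3/2}]$.
\end{theorem}

\begin{proof}
We may assume $\eps<1$. Put $R=2\log(2/\eps)$, so that $r=\lceil R/p\rceil$. Use Section~\ref{sec:graph} with an integer $L\ge\max\{C_0,600\me^{5R}/\xi\}$; then $k\ge2\ell$. A given pair in a $k$-set $S$ lies between two random disjoint $\ell$-subsets of $S$ with probability $\ell^2/\binom k2$. Hence $e(H[S])\ge\xi\binom k2$. Since $(1-4p)^r\to\me^{-4R}$, the choice of $L$ gives
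\begin{equation}\label{eq:start}
 (1-4p)^r\,e(H[S])\ge4M .
\end{equation}

Let $G^{(0)},\dots,G^{(r-1)}$ be independent copies of the random graph $G$, each placed on $V(H)$ by its own uniformly random bijection. Set
\[
 H_0=H,\qquad G_j=G^{(j)}\cap H_j,\qquad H_{j+1}=H_j\setminus G_j .
\]
The graphs $G_j$ are edge-disjoint and triangle-free.

\emph{Most edges are covered.} In each round, a given pair $uv$ has $u_1\ne v_1$ and $u_2\ne v_2$ with probability at least $1-2s/(n-1)$. Given such labels, the events ``$u_1v_1\in E(\Gamma_1)$'' and ``$uv$ is not closed'' are independent. Their probabilities are $p$ and at least $1-2mp^2=1-o(1)$. So $uv$ is an edge of $G^{(j)}$ with probability at least $p/2$, and
\[
 \Ee\,e(H_r)\le(1-p/2)^re(H)\le\tfrac{\eps}{2}\,e(H).
\]
By Markov's inequality, $e(H_r)\le\eps\,e(H)$ with probability at least $1/2$.

\emph{The remainder stays dense.} Fix a $k$-set $S$ and put $X_j=e(H_j[S])$. Condition on $H_j$ and on the bijection of round $j$. For $i\in\{1,2\}$ and a pair $xy$ of $[m]$, let $w_{i,xy}$ be the number of edges of $H_j[S]$ whose ends have $i$-labels $x$ and $y$. Each of these numbers is at most $s^2$, their sum is at most $2X_j$, and
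\[
 X_j-X_{j+1}\le\sum_{i,\,xy}w_{i,xy}\,\mathbf 1[xy\in E(\Gamma_i)].
\]
The indicators are independent with mean $p$, and $\me^z\le1+2z$ for $z\in[0,1]$. Therefore
\[
 \Ee\bigl[\me^{-\lambda X_{j+1}}\mid H_j\bigr]\le\me^{-\lambda(1-4p)X_j}
 \qquad\text{for }0\le\lambda\le s^{-2}.
\]
Iterating this and using~\eqref{eq:start} gives $\Ee\,\me^{-X_r/s^2}\le\me^{-4M/s^2}$. By Markov's inequality,
\[
 \Pp(X_r<2M)\le\me^{-2M/s^2}=\me^{-96kd/s}\le n^{-2k},
\]
as $d/s\ge\log n$. So with probability $1-o(1)$, every $k$-set spans at least $2M$ edges of $H_r$, and hence of every $H_j$.

\emph{Conclusion.} Apply Proposition~\ref{prop:dense} conditionally on $H_j$ and the bijection of round $j$. The probability that $H_j$ satisfies its hypothesis while $G_j$ violates~\eqref{eq:dense} is $o(1/n)$. Since $r\le n$, with probability at least $1/2-o(1)$ the graphs $G_j$ cover at least $(1-\eps)e(H)$ edges and all satisfy~\eqref{eq:dense}. Fix such an outcome.

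The derivation of~\eqref{eq:robust} and of (ii) used only~\eqref{eq:par} and~\eqref{eq:dense}, and is valid for any $L$. It therefore applies to each $G_j$, with $k_n=\lceil3k/\zeta^2\rceil$ and $C=100L/\zeta^2$. A union bound over $j$ finishes the proof, with $c=1/2$.
\end{proof}

\end{document}
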